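\documentclass[10pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bk}{\bar\kappa}

\title{Condensation and metastability in zero-range dynamics without product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
The condensation transition of the zero-range process is derived from its stationary product measures, which can be destroyed by changing a single jump rate. We show that the phenomenon does not depend on them. We consider particle systems in which a site with a large number $n$ of particles emits at speed $1+(b+o(1))n^{-\sigma}$. Apart from this, the speeds are bounded and may depend in any way on the other sites and on the past, and the waiting times need not be exponential. For $N$ particles on $L$ sites at a large enough fixed density, we prove that from every initial condition all but $O(L)$ particles gather on one site, with a constant independent of the density. The condensate then stays in place for a time at least $\exp(cN^{1-\sigma})$, much longer than it took to form. The result holds for $\sigma<1/2$ on tori of any dimension whenever the underlying random walk is transient, and for all $\sigma<1$ on the totally asymmetric ring. The proof uses neither a stationary measure nor monotonicity. It rests on a maximum principle for the Green potential of the configuration, and on a multiscale argument which shows that the bulk cannot store an unbounded density.\\
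\\
{\em Mathematics Subject Classification}: 60K35, 82C22; 60K25, 82C26\\
\\
{\em Keywords}: Condensation, Metastability, Zero Range Process, Universality.
\end{abstract}

\tableofcontents

\section{Introduction}

A conservative particle system condenses if, above some density, a finite fraction of its mass concentrates in a vanishing fraction of the volume. In a homogeneous system the location of the condensate breaks the translation symmetry, and it changes only through rare fluctuations. Condensation thus provides examples of metastability in which the system size is the only large parameter.

The basic model is the zero-range process \cite{spitzer}, where a site with $n$ particles emits one of them at rate $g(n)$. For $g(n)=1+b/n^\sigma$ it condenses if $0<\sigma<1$ and $b>0$, or if $\sigma=1$ and $b>2$ \cite{evans}. The stationary picture is understood in detail \cite{jmp,gss,al,agl13}. The metastable motion of the condensate was derived on fixed lattices in \cite{bl,landim,seo}. Armend\'ariz, Grosskinsky and Loulakis \cite{agl17} obtained it in the thermodynamic limit, for the symmetric ring with $\sigma=1$ and $b>20$. Recent results include size-dependent weights \cite{bcgj} and two species of particles \cite{kimlee}.

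All of these works start from an explicit stationary measure of product form. For driven systems this is an algebraic accident, which disappears when the rates feel a neighbouring site in a generic way \cite{cocozza,fgs}, and which is in general lost for non-exponential waiting times. Yet the zero-range process is used as an effective model for systems that have such correlations, for example in the criterion for phase separation of \cite{kafri}. One would therefore like to know whether condensation is a consequence of the decay of the rates or of the solvability of the model. The physics literature shows that the question is a real one. Quenched perturbations of the rates change the phase diagram \cite{gcs}, small pair interactions in the stationary weights can remove the transition \cite{cpm}, and temporal or spatial correlations can make the condensate drift \cite{hms09,hms13}. The usual substitute for an explicit measure is monotonicity, which is not available for decreasing rates (see also \cite{rcg}).

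In this paper we prove that for $\sigma<1$, on the lattices specified below, the asymptotic form of the rates alone implies condensation on a single site and its metastability. At bounded occupation numbers the rates can be any bounded functions of the configuration and its history. The perturbation need not be small, local or translation invariant, and we allow renewal clocks. The conclusions hold from every initial condition, at fixed density. To our knowledge, this is the first proof that zero-range condensation in the thermodynamic limit persists under an open set of perturbations of the dynamics.

The main difficulty is to bound the density of the bulk when nothing is known about its local statistics. The bulk contains piles of all sizes, large piles are drained only weakly, and the unspecified part of the dynamics can move mass over long distances to create new ones. We have to show that these effects are summable over all scales.

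Section \ref{sec:main} contains the model and the theorem. In Section \ref{sec:proof} we reduce the theorem to a drainage estimate and two of its consequences, and discuss its scope. The drainage estimate is proved in Sections \ref{sec:heights}--\ref{sec:ring} and applied in Section \ref{sec:macro}. Section \ref{sec:green} verifies our assumption on the random walk for tori.

\section{Notation and main result}\label{sec:main}

\subsection{Notation}

Let $\Lambda$ be a set of $L\ge2$ sites, and $p$ an irreducible, doubly stochastic matrix on $\Lambda$. For $o\in\Lambda$ let $G_o(y,x)$ be the expected number of visits to $x$, strictly before hitting $o$, of the $p$-walk started at $y$. We assume that
\begin{equation}\label{A1}
G_o(y,y)\le\Gamma\quad\text{for all }o\ne y .
\end{equation}
On the tori $(\Z/n\Z)^d$ this holds with $\Gamma$ independent of $n$ for every finite-range step distribution whose support generates $\Z^d$, provided that $d\ge3$ or the mean step is non-zero (see Section \ref{sec:green}). It also holds on complete graphs.

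A configuration is a vector $\eta\in\mathbb N_0^\Lambda$ with $\sum_x\eta_x=N$. The process $(\eta(t):t\ge0)$ is defined on a filtered probability space $(\Omega,(\Fcal_t),\P)$. Each site has a predictable \emph{speed} $g_x(t)\in[0,\bar g]$, which vanishes when $\eta_x(t-)=0$. It also has a clock $w_x(t)\ge0$, which advances at rate $g_x(t)$ and is reset to $0$ at every departure from $x$. Particles jump one at a time, from $x$ to $y$ with intensity
\begin{equation}\label{intensity}
g_x(t)\,r\big(w_x(t-)\big)\,p(x,y) .
\end{equation}
Here $r:[0,\infty)\to[r_-,r_+]\subset(0,\infty)$ is the hazard rate of a probability distribution with mean $1$. In other words, each departure requires an independent amount of work with this distribution, which is performed at speed $g_x$. For $r\equiv1$ and $g_x(t)=g_x(\eta(t-))$ we get the Markov process with generator
\begin{equation}\label{gen}
\mathcal Lf(\eta)=\sum_{x,y\in\Lambda}p(x,y)\,g_x(\eta)\big(f(\eta^{x,y})-f(\eta)\big),
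\end{equation}
where $\eta^{x,y}$ results from moving a particle from $x$ to $y$.

Our only further assumption on the speeds is that, for some $b,\varepsilon>0$, $\sigma\in(0,1)$ and $K\ge1$,
\begin{equation}\label{A2}
\big|g_x(t)-1-b\,n^{-\sigma}\big|\le\varepsilon\,b\,n^{-\sigma}\quad\text{whenever }\eta_x(t-)=n>K .
\end{equation}
We treat the following two cases:
\begin{equation}\label{A3}
\sigma<\tfrac12\text{ and $p$ is arbitrary,}\quad\text{or}\quad\sigma<1,\ \Lambda=\Z/L\Z\text{ and }p(x,x+1)=1 .
\end{equation}
Throughout we fix $\gamma$ with $\max\{\sigma,1-\sigma\}<\gamma<1$. We call $\sigma,\gamma,b,\Gamma,\bar g,r_\pm$ the \emph{basic parameters}.

\subsection{The wells and main result}

Given a level $\rho_*$, the well of configurations with a condensate at $x$ and the union of all wells are
\begin{equation}\label{wells}
\Ecal^x:=\big\{\eta:\eta_x\ge N-\rho_*L-N^\gamma\big\}\quad\text{and}\quad\Ecal:=\bigcup_{x\in\Lambda}\Ecal^x .
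\end{equation}

\begin{theorem}\label{main}
There is $c>0$, depending only on the basic parameters, with the following property. For every $c'\in(0,c]$ there is $\varepsilon>0$, and then for every $K$ there are finite constants $\rho_*<\rho_0$ and $N_0$, such that the following holds for every process that satisfies \eqref{A1}, \eqref{A2} and \eqref{A3} and has $N\ge\max\{N_0,\rho_0L\}$ particles.
\begin{itemize}
\item[(i)] \textbf{Condensation.} For every initial condition and every $t\ge\exp(c'N^{1-\sigma})$,
\[
\P\big[\eta(t)\in\Ecal\big]\ge1-\exp(-cN^{\gamma-\sigma}).
\]
\item[(ii)] \textbf{Metastability.} If $\eta(0)\in\Ecal^x$, then
\[
\P\big[\eta_x(t)\ge2N/3\text{ for all }t\le\exp(2cN^{1-\sigma})\big]\ge1-\exp(-cN^{1-\sigma}).
\]
\end{itemize}
\end{theorem}

Since $\varepsilon$ does not depend on $K$, the theorem applies whenever
\begin{equation}\label{littleo}
g_x(t)=1+\big(b+o(1)\big)\,\eta_x(t-)^{-\sigma}\quad\text{as }\eta_x(t-)\to\infty,
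\end{equation}
uniformly in all other variables. The following corollary is the usual formulation of a finite critical density.

\begin{corollary}\label{cor}
Consider a sequence of processes with common basic parameters that satisfy \eqref{A1}, \eqref{A3} and \eqref{littleo}. Let $\pi_{L,N}$ be the law of $\eta(t)$ in any stationary regime, and let $L\to\infty$ with $N/L\to\rho>\rho_0$. Then
\[
\pi_{L,N}\big[\max_x\eta_x\ge(\rho-\rho')L\big]\to1\quad\text{for every }\rho'>\rho_* .
\]
If the $\pi_{L,N}$ are translation invariant measures on tori, each of their local limit points has density at most $\rho_*$.
\end{corollary}

\begin{proof}
By stationarity and (i), $\pi_{L,N}[\Ecal]\to1$. On $\Ecal$ we have $\sum_x(\eta_x\wedge n)\le\rho_*L+N^\gamma+n$. So in the translation invariant case $\eta_0\wedge n$ has mean at most $\rho_*$ under any limit point, for every $n$.
\end{proof}

We give two examples. First take \eqref{gen} on the totally asymmetric ring, with misanthrope-type rates $g_x(\eta)=u(\eta_x,\eta_{x+1})$. Stationary product measures require $u(n,m)-u(m,n)=u(n,0)-u(m,0)$ \cite{cocozza,fgs}, which fails if we start from a zero-range process and change only $u(2,1)$. Our result covers all bounded $u$ with $n^\sigma(u(n,m)-1)\to b$ uniformly in $m$. Second, take $g_x=1+b\eta_x^{-\sigma}$ on occupied sites and a general $r$. This is the zero-range process with renewal clocks, or a closed network of first-come-first-served queues with non-exponential service.

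\section{Proof of the main result}\label{sec:proof}

The class of processes is invariant under shifts by stopping times, and all estimates below hold conditionally on $\Fcal_0$. We may therefore apply them from any stopping time, with parameters chosen according to the past. Constants $C$ do not depend on $L$, $N$ or the particular process, and their value may change.

\subsection{Proof of Theorem \ref{main}}

The occupation number of the condensate is not a good slow variable, since the bulk may take up or release of order $L$ particles in a short time. We replace it by the number of particles that would be left on the site after filling the bulk up to level $\rho_*$.

Let $\kappa(w):=\int_0^\infty\exp(-\int_w^{w+s}r)\,ds$ be the mean residual work at clock value $w$. Then
\begin{equation}\label{kappa}
\kappa(0)=1,\qquad\kappa'=r\kappa-1\ \text{ a.e.},\qquad1/r_+\le\kappa\le\bk:=1/r_- .
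\end{equation}
Write $fG_o(x)=\sum_yf(y)G_o(y,x)$, which vanishes at $x=o$ and does not involve $f(o)$. Relative to a site $o$, we define the \emph{heights}, the \emph{excess mass} and the \emph{secured mass} by
\begin{align}
U^o_x&:=\eta G_o(x)+\kappa(w_x)-\kappa(w_o),\label{U}\\
V_o&:=\min\Big\{\sum_{y\ne o}f(y):\ f\ge0,\ U^o\le(f+\rho_*)G_o\Big\},\qquad S_o:=N-\rho_*L-V_o .\label{V}
\end{align}

\begin{lemma}\label{secured}\textbf{Secured mass}\\
If $\bk\le\rho_*\le N/L$, then $\eta_o-\rho_*L-\bk\le S_o\le\eta_o$ for all $o$, and $\max_oS_o\ge-\bk$.
\end{lemma}

To produce a condensate we will slow down one site. For a predictable process $\ell(t)\in[0,1]$ that vanishes after some deterministic time, let $\tP\ll\P$ be the measure under which the intensity of departures from $o$ is multiplied by $1-\ell(t)$. It is given by Girsanov's theorem for point processes \cite[Chapter VI]{bremaud}, and $\tP=\P$ if $\ell\equiv0$. The effective speed of $o$ under $\tP$ is
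\begin{equation}\label{geff}
\tilde g_o:=g_o\big(1-\ell\,r(w_o)\kappa(w_o)\big).
\end{equation}
The next result is the central estimate of the paper. It says that the excess mass drains into $o$ as long as $o$ is slower than all other piles.

\begin{proposition}\label{drain}\textbf{Drainage}\\
Assume \eqref{A1} and \eqref{A3}. There is $c_0>0$, depending only on $\Gamma,\bar g,r_\pm$, such that the following holds. Let $0<b_1\le b_2$, and let $\rho_*$ and $m$ be large enough, depending on $b_1,b_2,K$ and the basic parameters. Let $g_*,v\in[0,2]$, and let $\zeta$ be a stopping time such that, $\tP$-a.s.\ and for $s<t\le\zeta$,
\begin{align}
&b_1(n\wedge m)^{-\sigma}\le g_y(t)-g_*\le b_2(n\wedge m)^{-\sigma}\quad\text{if }y\ne o\text{ and }\eta_y(t-)=n>K,\label{D1}\\
&\int_s^t\big(g_*-\tilde g_o(t')\big)\,dt'\ge v(t-s)-\bk .\label{D2}
\end{align}
Then for all $t\ge0$ and $u\ge m^\gamma$,
\[
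\tP\Big[V_o(s)>\big(V_o(0)-vs/\Gamma\big)^++u\ \text{ for some }s\in[t,t+1],\ s\le\zeta\Big]\le L\,e^{-c_0b_1um^{-\sigma}} .
\]
\end{proposition}

Put $\vartheta:=1-2^{-\sigma}$ and $c:=c_0b\vartheta/200$. For $0<\varepsilon\le\vartheta/8$ and given $K$, choose $\rho_*\ge\bk$ so that Proposition \ref{drain} applies to the three pairs
\begin{equation}\label{pairs}
(b_1,b_2)=(b\vartheta/4,\,2b),\qquad(1\wedge\tfrac b2,\,2b+1),\qquad(b\varepsilon/2,\,2b).
\end{equation}
Set $\varepsilon':=\varepsilon^{1/(1-\sigma)}$ and $\rho_0:=2\rho_*/(\varepsilon\varepsilon')$. Then $\varepsilon'\le\varepsilon\le1/16$, and $N\ge\rho_0L$ implies
\begin{equation}\label{dense}
\rho_*L+\bk\le\varepsilon\varepsilon'N .
\end{equation}
In the next two propositions we assume \eqref{A1}, \eqref{A2} and \eqref{A3}, and that $N\ge\rho_0L$ is large. They are proved in Section \ref{sec:macro}.

\begin{proposition}\label{stab}\textbf{Stability}\\
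If $S_o(0)\ge3N/4$, then
\begin{align}
&\P\big[\eta_o(s)<2N/3\text{ for some }s\le t\big]\le(t+1)e^{-4cN^{1-\sigma}}&&\text{for }t\ge0,\label{stab1}\\
&\P\big[\eta(t)\notin\Ecal^o\big]\le(t+1)e^{-4cN^{1-\sigma}}+e^{-2cN^{\gamma-\sigma}}&&\text{for }t\ge N^2.\label{stab2}
\end{align}
\end{proposition}

\begin{proposition}\label{form}\textbf{Formation}\\
There is $C_0$, depending only on the basic parameters, such that for every initial condition
\[
\P\big[\max_oS_o(s)\ge3N/4\text{ for some }s\le N^2\big]\ge\exp(-C_0\,\varepsilon N^{1-\sigma}).
\]
\end{proposition}

We can now finish the proof. Take $\varepsilon:=\min\{\vartheta/8,c'/(2C_0)\}$. If $\eta(0)\in\Ecal^x$, then $S_x(0)\ge3N/4$ by Lemma \ref{secured} and \eqref{dense}, so (ii) follows from \eqref{stab1}.

For (i) let $t\ge t_N:=\exp(c'N^{1-\sigma})$, and let $\tau$ be the first time from $t-t_N$ on at which $\max_oS_o\ge3N/4$. Applying Proposition \ref{form} in successive intervals of length $N^2$ gives
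\[
\P[\tau>t-N^2]\le\big(1-t_N^{-1/2}\big)^{\lfloor t_N/N^2\rfloor-1}\le e^{-N}
\]
for large $N$. On the complementary event we apply \eqref{stab2} from time $\tau$, for the duration $t-\tau\in[N^2,t_N]$. This yields
\[
\P[\eta(t)\notin\Ecal]\le e^{-N}+(t_N+1)e^{-4cN^{1-\sigma}}+e^{-2cN^{\gamma-\sigma}}\le e^{-cN^{\gamma-\sigma}},
\]
which is (i).\qed

\subsection{Discussion}

\paragraph{Main new ideas.}
\begin{itemize}
\item Up to a common term, the drift of the height $U^o_x$ involves only the speed of $x$. If the heights touch a sufficiently superharmonic function from below at $x$, then $x$ holds more than $K$ particles and its speed is known. The unspecified speeds therefore never enter a comparison with such barriers. This replaces both the stationary measure and monotonicity.
\item The noise can push the heights through a barrier, and the dynamics may exploit this by moving piles to favourable sites. A pile of age $\tau$ has size $O(\tau)$, so its accumulated drift is at least of order $\tau^{1-\sigma}$. This beats the noise $\tau^{1/2}$ if $\sigma<1/2$. For larger $\sigma$ we show on the ring, by induction over scales, that a large pile cannot be replaced quickly by another one nearby.
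\item Lowering the speed of the largest pile by $\varepsilon N^{-\sigma}$ makes it absorb all others in a time of order $N^{1+\sigma}/\varepsilon$. The entropy cost is only of order $\varepsilon N^{1-\sigma}$, which separates the time of formation from the lifetime.
\end{itemize}

\paragraph{Possible extensions.}
We do not treat $\sigma\in[1/2,1)$ beyond the totally asymmetric ring, nor centred walks in dimensions one and two, for which \eqref{A1} is not uniform in $L$. The marginal case $\sigma=1$, studied in \cite{agl17}, is also left open. There drift and noise are comparable on every scale, and the errors in our argument are no longer summable. Theorem \ref{main} bounds the critical density and the lifetime, but does not identify them or a limit process for the location of the condensate. This should require mixing assumptions on the bulk, since our hypotheses allow speeds that depend on time and on distant sites. Finally, the models of \cite{gcs,hms09,hms13} violate \eqref{A2}, because the perturbation acts at full strength on large piles, so there is no conflict with the behaviour found there.

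\paragraph{Related work.}
Several of our tools are borrowed. Tracing a queue back through its busy periods is the last-passage representation of queues in series \cite{gw}. The dyadic decomposition in Section \ref{sec:lpp} is modelled on bounds for greedy lattice animals \cite{cgkk}. Least superharmonic majorants appear in a similar role in the reflection map for queueing networks \cite{hr} and in the divisible sandpile \cite{lp}. The correction by the residual work in \eqref{U} is a standard device in renewal theory, see \cite{dm}.

\section{Heights and barriers}\label{sec:heights}

Write $Pf(x)=\sum_yp(x,y)f(y)$ and $Qf(x)=\sum_yp(y,x)f(y)$. Both operators are stochastic. Since the uniform measure is stationary, an excursion from $o$ visits every other site once on average. Together with the usual one-step decompositions, this gives for $x\ne o$
\begin{align}
&p(o,\cdot)G_o(x)=1,\qquad(I-P)G_o(\cdot,x)=\one_x-\one_o,\qquad G_o(y,x)\le\Gamma,\label{G1}\\
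&(I-Q)(fG_o)(x)=f(x),\qquad Q(fG_o)(o)=\sum_{y\ne o}f(y).\label{G2}
\end{align}
By the first identity in \eqref{G1}, raising the heights by at most $u\ge0$ raises $V_o$ by at most $u$.

\subsection{Proof of Lemma \ref{secured}}

The function $f=\eta+\bk\,p(o,\cdot)$ is admissible in \eqref{V}, so $V_o\le N-\eta_o+\bk$. Conversely, applying $Q$ at $o$ to the constraint in \eqref{V} gives $N-\eta_o-\bk\le V_o+\rho_*(L-1)$. These are the two bounds on $S_o$.

Let $\phi$ solve $(I-Q)\phi=\eta-N/L$, and let $o$ maximize $\phi$. By \eqref{G2} and uniqueness for the Dirichlet problem, $(\eta-N/L)G_o=\phi-\phi(o)\le0$. So $f=N/L-\rho_*+\bk\,p(o,\cdot)$ is admissible, and $V_o\le N-\rho_*L+\bk$.\qed

\subsection{The height process}

Until the end of Section \ref{sec:ring} we work under the assumptions of Proposition \ref{drain}. Departures from a site and arrivals at a site both have intensity at most $\lambda:=1\vee\bar gr_+$. Abbreviate $r_x=r(w_x)$ and $\kappa_x=\kappa(w_x)$, and let $x\ne o$. By \eqref{G1} and \eqref{kappa}, the processes $\eta G_o(x)$, $\kappa_x$ and $\kappa_o$ have, under $\tP$, the respective drifts
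\[
-g_xr_x+(1-\ell)g_or_o,\qquad g_xr_x-g_x,\qquad(1-\ell)g_or_o-\tilde g_o .
\]
Hence $U^o_x$ has drift $\tilde g_o-g_x$. We pass to a moving frame by setting $H_x(t):=U^o_x(t)+\int_0^t(g_*-\tilde g_o)\,ds$ for all $x\in\Lambda$. Then
\begin{align}
&H_x(t)=H_x(0)-\int_0^t(g_x-g_*)\,ds+M_x(t),\qquad\big|(I-Q)H_x-\eta_x\big|\le\bk\qquad(x\ne o),\label{H1}\\
&H_o(0)=0,\qquad H_o(t)-H_o(s)\ge v(t-s)-\bk\qquad(s\le t\le\zeta),\label{H2}
\end{align}
where $M_x$ is a compensated jump process. We put $M_o:=0$.

The jumps of $M_x$ are bounded by $\Gamma+\bk$. By double stochasticity and \eqref{G1},
\[
\sum_{y,z}p(y,z)\big(G_o(z,x)-G_o(y,x)\big)^2=2G_o(x,x)\le2\Gamma,
\]
so $\langle M_x\rangle$ grows at rate at most $4\lambda(\Gamma+\bk^2)$. Therefore there is $B\ge1$, depending only on $\Gamma,\bar g,r_\pm$, such that
\begin{equation}\label{mgf}
\tE\big[e^{\theta(M_x(t)-M_x(s))}\,\big|\,\Fcal_s\big]\le e^{B\theta^2(t-s)}\quad\text{for }|\theta|\le1 .
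\end{equation}
With Doob's $L^2$ inequality, this implies for the oscillation on $[s,t]$ that
\begin{equation}\label{osc}
\tE\big[e^{\theta\operatorname{osc}_{[s,t]}M_x}\,\big|\,\Fcal_s\big]\le8e^{4B\theta^2(t-s)}\quad\text{for }0\le\theta\le1/2 .
\end{equation}

We call $W:\Lambda\to\R$ a \emph{barrier up to time $t$} if
\[
(I-Q)W\ge\rho_*\ \text{ on }\Lambda\setminus\{o\},\qquad W\ge H(0),\qquad W(o)\ge\sup_{s\le t}H_o(s).
\]
Barriers may depend on the whole trajectory. Let $e_x(t)$ be the supremum of $H_x(t)-W(x)$ over all of them. Note that it is non-increasing in $\rho_*$.

\begin{lemma}\label{comp}\textbf{Comparison with barriers}\\
There is $c_1>0$, depending only on $B$, such that for $\rho_*$ and $m$ large enough, all $x\ne o$, all integers $t\ge0$ and all $u\ge m^\gamma/3$,
\[
\tP\big[e_x(t)>u,\ t\le\zeta\big]\le e^{-c_1b_1um^{-\sigma}} .
\]
\end{lemma}

The two cases in \eqref{A3} are proved in Sections \ref{sec:lpp} and \ref{sec:ring}.

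\subsection{Proof of Proposition \ref{drain} -- Drainage}

Let $k\le\zeta$ be an integer, and let $f$ be optimal in \eqref{V} at time $0$. Let $f'$ be the multiple of $f$ with total mass $(V_o(0)-vk/\Gamma)^+$. Then $(f-f')G_o\le vk$ by \eqref{G1}. Using \eqref{H2}, we see that
\[
W:=(f'+\rho_*)G_o+H_o(k)+\bk
\]
is a barrier up to time $k$. Thus $U^o_x(k)\le(f'+\rho_*)G_o(x)+\bk+e_x(k)$. The drift of $U^o_x$ is bounded, so for $s\in[k,k+1]$
\[
V_o(s)\le\big(V_o(0)-vs/\Gamma\big)^++C+\max_{x\ne o}e_x(k)^++\max_{x\ne o}\operatorname{osc}_{[k,k+1]}M_x .
\]
For $s\in[t,t+1]$ there are two possible values of $k=\lfloor s\rfloor$. If $m$ is large, Lemma \ref{comp} and \eqref{osc} therefore bound the probability in question by
\[
2L\big(e^{-c_1b_1um^{-\sigma}/3}+8e^{B-u/6}\big).
\]
Since $um^{-\sigma}\ge m^{\gamma-\sigma}$ is large, the claim follows with $c_0=c_1/4$.\qed

\section{A last-passage bound for $\sigma<1/2$}\label{sec:lpp}

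\subsection{Tracing the heights backwards}

Fix $x$, an integer $t$, and a trajectory with $t\le\zeta$. Let $(Y_n)$ be a $Q$-walk started at $x$, independent of the particle system, with expectation $E^Y$. The walk will wait at each site, going backwards in time, until that site holds at most $K$ particles.

Precisely, let $s_0:=t$. If $Y_n=o$, put $s_{n+1}:=s_n$. Otherwise let $s_{n+1}$ be the largest integer $s\in[0,s_n]$ such that $s=0$ or $\eta_{Y_n}\le K$ at some time in $[s,(s+1)\wedge s_n]$. Let $n_*$ be the first $n$ with $Y_n=o$ or $s_{n+1}=0$. Write $I_n=(s_{n+1},s_n]$ and $\tau_n=|I_n|$, and denote by $F(I)$ the increment of a process $F$ over an interval $I$.

Given the trajectory, $s_{n+1}$ depends only on $Y_0,\dots,Y_n$, and $n_*$ is an integrable stopping time. Optional stopping gives, for every barrier $W$,
\begin{align*}
H_x(t)&=E^Y\Big[H_{Y_{n_*}}(s_{n_*+1})+\sum_{n\le n_*}H_{Y_n}(I_n)+\sum_{n<n_*}(I-Q)H_{Y_n}(s_{n+1})\Big],\\
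W(x)&\ge E^Y\big[W(Y_{n_*})+\rho_*n_*\big]\ge E^Y\big[H_{Y_{n_*}}(s_{n_*+1})+\rho_*n_*\big].
\end{align*}
Let $A_n$ be the number of arrivals at $Y_n$ during $I_n$, and $D_n$ the number of departures from $Y_n$ during the first time unit of $I_n$. Both are zero if $\tau_n=0$. For $n<n_*$ we have $\eta_{Y_n}(s_{n+1})\le K+D_n$.

Next we bound the drift. Put
\[
\delta:=\tfrac12b_1m^{-\sigma}\le1\quad\text{and}\quad3\beta:=1\wedge\tfrac12b_1(K+3\lambda)^{-\sigma}.
\]
After the first time unit of $I_n$ we have $\eta_{Y_n}>K$, and so by \eqref{D1}
\[
g_{Y_n}-g_*\ge\delta+\tfrac12b_1(\eta_{Y_n}\wedge m)^{-\sigma}.
\]
If $n<n_*$ and $A_n\le3\lambda\tau_n$, then $\eta_{Y_n}\le(K+3\lambda)\tau_n$ in this period, so the last term is at least $3\beta\tau_n^{-\sigma}$. The same lower bound holds if $n=n_*$ and $\tau_n\ge m$. In the remaining cases $3\beta\tau_n^{1-\sigma}$ is at most $(A_n-2\lambda\tau_n)^+$ or $m^{1-\sigma}$, respectively. During the first time unit $g_{Y_n}-g_*\ge-2$. Altogether,
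\[
\int_{I_n}(g_{Y_n}-g_*)\,ds\ge\delta\tau_n+3\beta\tau_n^{1-\sigma}-(A_n-2\lambda\tau_n)^+-m^{1-\sigma}\one_{\{n=n_*\}}-4 .
\]
With $R_n:=(A_n-2\lambda\tau_n)^++D_n+4$ and \eqref{H1} we arrive at
\begin{equation}\label{path}
e_x(t)\le m^{1-\sigma}+E^Y\Big[\sum_{n\le n_*}\big(M_{Y_n}(I_n)-\delta\tau_n-3\beta\tau_n^{1-\sigma}+R_n\big)-(\rho_*-K-\bk)n_*\Big].
\end{equation}

\subsection{Proof of Lemma \ref{comp} for $\sigma<1/2$}

We now fix the path $Y$ and take a union bound over the times $s_n$. A single exponential parameter of order $\delta$ would not compensate the entropy of the short intervals, so each length scale gets its own parameter.

Let $J$ be the smallest integer with $2^{-J}\le\delta/B$. Let $j_0\ge1$ be a constant chosen below, and take $m$ so large that $J>j_0$. An interval $I$ with integer endpoints has \emph{class} $j\in[j_0,J)$ if $4^j\le|I|<4^{j+1}$, and class $J$ if $|I|\ge4^J$. For every site $y$ and every $I$ of class $j$, \eqref{mgf} shows that
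\begin{equation}\label{oneint}
\exp\big\{2^{-j}\big(M_y(I)-\delta|I|-\beta|I|^{1-\sigma}\big)\big\}\quad\text{has conditional mean at most}\quad e^{4B-\beta|I|^{1/2-\sigma}},
\end{equation}
given the past of $I$. Here we used $4^{-j}|I|\le4$ for $j<J$, $B2^{-J}\le\delta$ for $j=J$, and $2^{-j}\ge|I|^{-1/2}$.

A \emph{$j$-chain} consists of $k\ge0$ indices $0\le n_1<\dots<n_k$ and disjoint intervals $I^1,\dots,I^k\subset(0,t]$ of class $j$, listed backwards in time. Let $d_i$ be the length of the gap between $I^i$ and $I^{i-1}$, or between $I^1$ and $t$ if $i=1$, and put $n_0=0$. Let $Z_j$ be the supremum over all $j$-chains of
\[
\sum_{i=1}^k\Big(M_{Y_{n_i}}(I^i)-\delta|I^i|-\beta|I^i|^{1-\sigma}-2^{-j}(n_i-n_{i-1})-2^{-j}\beta d_i^{1-\sigma}\Big).
\]
A chain is determined by the triples $(|I^i|,n_i-n_{i-1},d_i)$. Its intervals are disjoint, so the bounds \eqref{oneint} multiply. Summing over chains gives $\tE\,e^{2^{-j}Z_j}\le\sum_{k\ge0}q_j^k$, where
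\[
q_j=\sum_{\tau\ge4^j}e^{4B-\beta\tau^{1/2-\sigma}}\sum_{n\ge0}e^{-4^{-j}n}\sum_{d\ge0}e^{-4^{-j}\beta d^{1-\sigma}}\le C\,64^j\sum_{\tau\ge4^j}e^{-\beta\tau^{1/2-\sigma}} .
\]
Since $\sigma<1/2$, we can fix $j_0$, independently of $m$, so that $q_j\le1/2$ for all $j\ge j_0$. Then $\tE\,e^{2^{-j}Z_j}\le2$.

To treat the remaining terms, let $Z_*$ be the supremum, over all $k\ge0$ and all integer sequences $t=s_0\ge\dots\ge s_{k+1}\ge0$, of
\[
\sum_{n=0}^k\Big(M_{Y_n}(I_n)\one_{\{\tau_n<4^{j_0}\}}+R_n-\beta\tau_n^{1-\sigma}-\rho_1\Big).
\]
Here $I_n,\tau_n,R_n$ are defined from the sequence as before. For a deterministic sequence, the exponentials of $M_{Y_n}(I_n)\one_{\{\tau_n<4^{j_0}\}}$, $(A_n-2\lambda\tau_n)^+$ and $D_n$ have conditional means at most $e^{B4^{j_0}}$, $2$ and $e^{2\lambda}$. By H\"older's inequality,
\[
\tE\,e^{Z_*/3}\le\sum_{k\ge0}\Big(Ce^{-\rho_1/3}\sum_{\tau\ge0}e^{-\beta\tau^{1-\sigma}/3}\Big)^{k+1}\le2
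\]
for a suitable constant $\rho_1$.

In \eqref{path}, the intervals of class $j$ form a $j$-chain with $n_k\le n_*$. Its gaps are unions of other intervals $I_n$, so $\sum_id_i^{1-\sigma}\le\sum_n\tau_n^{1-\sigma}$. As $\sum_{j\ge j_0}2^{-j}\le1$, for $\rho_*\ge K+\bk+1+\rho_1$ we obtain
\[
e_x(t)\le m^{1-\sigma}+\rho_1+Z\quad\text{with}\quad Z:=E^Y\Big[Z_*+\sum_{j=j_0}^JZ_j\Big].
\]
Finally, $3+\sum_{j\le J}2^j\le2^{J+2}\le16Bm^\sigma/b_1$. Convexity of the exponential therefore gives $\tE\,e^{2^{-J-2}Z}\le2$. Since $\gamma>\max\{\sigma,1-\sigma\}$, Markov's inequality proves the lemma with $c_1=1/(32B)$.\qed

\section{A multiscale bound on the ring}\label{sec:ring}

Now let $p(x,x+1)=1$ and $\sigma<1$. Label the sites $0=o,1,\dots,L-1$. Then $G_0(y,x)=\one_{\{1\le y\le x\}}$ and $Qf(x)=f(x-1)$, so at all times
\begin{equation}\label{mono}
H_z-H_y\ge\eta_z-\bk\quad\text{for }y<z,\qquad H_z-H_{z-1}\le\eta_z+\bk .
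\end{equation}
In this section $\rho$ denotes a slope rather than the particle density, and $r,s,t$ are times.

\subsection{The estimate on one scale}

Fix $\alpha$ with $2/(1+\sigma)<\alpha<1/\sigma$, which is possible because $\sigma<1$. Then fix $\chi>0$ so small that
\begin{equation}\label{chi}
1+14\chi<\alpha,\quad(2+\chi)(1+\chi)<(\alpha-2\chi)(1+\sigma),\quad\alpha\sigma<1-7\chi,\quad\sigma(1+\chi)<\gamma .
\end{equation}
To a height scale $a$ we associate the time $T(a):=\lceil a^{2+\chi}\rceil$ and the slope $\rho(a):=\rho_\infty(1-4a^{-\chi})$, where $\rho_\infty$ is chosen below. For a threshold $\mu\in(K,\infty]$ let $\delta(\mu):=b_1(\mu\wedge m)^{-\sigma}$.

For an integer $t$, we call a point $(z,r)$ with $r\ge t$ \emph{$(\mu,t)$-terminal} if $r=t$, or $z=0$, or $\eta_z(r)\ge\mu$. Define
\begin{align*}
W^\mu_{a,t}(x,s)&:=\sup\big\{H_z(r)+\rho(a)(x-z)-\delta(\mu)(s-r):\ z\le x,\ r\le s,\ (z,r)\text{ is $(\mu,t)$-terminal}\big\},\\
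e^\mu_a(x,t)&:=\sup\big\{\big(H_x(s)-W^\mu_{a,t}(x,s)\big)^+:\ t\le s\le(t+T(a))\wedge\zeta\big\},
\end{align*}
with $e^\mu_a(x,t)=0$ if $\zeta<t$. This variable is $\Fcal_{t+T(a)}$-measurable. Let $C_1:=32B+1$.

\begin{lemma}\label{scale}
There are $a_0$ and $\rho_\infty$, independent of $m$, such that for all $a\in[a_0,m^{1/\alpha}]$, all $\mu\in[a^\alpha,\infty]$, all $x$ and all integers $t\ge0$,
\[
\tE\big[\exp\big(e^\mu_a(x,t)/a\big)\,\big|\,\Fcal_t\big]\le\exp(C_1a^\chi).
\]
\end{lemma}

\subsection{Proof of Lemma \ref{scale}}

All expectations are conditional on $\Fcal_t$. We choose $a_0$ first and $\rho_\infty$ afterwards. This is legitimate, because the inequalities below that require $a$ to be large use no information on $\rho_\infty$ other than $\rho(a)\ge K+\bk\ge1$.

We will use the following consequence of \eqref{D1} and \eqref{H1}. For $y\ge1$ and $t\le r\le\zeta$ there is $r'\in[t,r]$ such that either $(y,r')$ is $(\mu,t)$-terminal or $\eta_y(r')\le K$, and
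\begin{equation}\label{slide}
H_y(r)\le H_y(r')-\delta(\mu)(r-r')+\operatorname{osc}_{[t,r]}M_y+1 .
\end{equation}
Indeed, it suffices to take $r'$ close enough to the supremum of all times in $[t,r]$ with one of these two properties, after which $K<\eta_y<\mu$.

\paragraph{Initial scales.}
Let $a\le a_0^{1+\chi}$ and $x\ge1$, and apply \eqref{slide} at $(x,s)$. If $(x,r')$ is not terminal, then
\[
H_x(r')\le H_{x-1}(r')+K+\bk .
\]
For $x=1$ the point $(0,r')$ is terminal. For $x>1$ we pass to the terminal point $(x-1,t)$, at a cost of at most $2T(a)$ plus the oscillation of $M_{x-1}$. Choose $\rho_\infty$ so that $\rho(a)\ge K+\bk+(2+b_1)T(a)$ on all initial scales. Then $e^\mu_a(x,t)$ is at most $1$ plus the oscillations of $M_x$ and $M_{x-1}$ on $[t,t+T(a)]$. By \eqref{osc} and the Cauchy--Schwarz inequality, the expectation in the lemma is at most $8\exp(1+32Ba^\chi)\le\exp(C_1a^\chi)$.

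\paragraph{Setup of the induction step.}
We assume the claim on scale $a$ and prove it on scale $a':=a^{1+\chi}\le m^{1/\alpha}$. Fix $x$, $t$ and $\mu\ge(a')^\alpha$. Write $T,T',\rho,\rho'$ for the times and slopes on the two scales, $e':=e^\mu_{a'}(x,t)$, and
\[
\mu_0:=a^\alpha,\qquad\omega:=a^{\alpha-2\chi},\qquad A:=a^{1+8\chi},\qquad n:=a^{4\chi},\qquad d:=\frac{\mu_0}{8\rho}.
\]
For large $a$ we have $1\ll nA\ll\omega\ll\mu_0$, and \eqref{chi} gives
\begin{equation}\label{scales}
\begin{aligned}
&2+T'/T\le n,\qquad\delta(\mu)T'\le b_2\omega^{-\sigma}T'\le\omega,\qquad\delta(\mu)+2A/T\le\delta(\mu_0),\\
&\rho'-\rho\ge2a^{-\chi}\rho,\qquad2n/\mu_0\le a^{-\chi}.
\end{aligned}
\end{equation}
Define
\[
E:=1+\max\big\{e^\nu_a(y,j)-(x-y)/\mu_0\big\}\ge1,\qquad O:=\max_{x-\mu_0-1\le y\le x}\operatorname{osc}_{[t,t+T']}M_y,
\]
where the first maximum is over $y\le x$, integers $j\in[t,t+T']$ and $\nu\in\{\mu_0,\mu,\infty\}$. We bound the exponential of a maximum by the sum of the exponentials. The induction hypothesis and \eqref{osc} then give
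\begin{equation}\label{EO}
\tE\,e^{E/a}\le e^{2C_1a^\chi},\qquad\tE\,e^{2O/a'}\le8(\mu_0+2)\,e^{32B(a')^\chi}.
\end{equation}

Take $y$, $j$ and $\nu$ as above, and a time $r_0$ with $j\le r_0\le(t+T')\wedge\zeta$. Starting at $(y,r_0)$, apply the definition of $e^\nu_a$ in the blocks $[j+iT,j+(i+1)T]$, one after the other and backwards in time. Stop at the first $(\nu,j)$-terminal point $(z,r)$. Then $z\le y$, $j\le r\le r_0$, and at most $2+(r_0-r)/T\le n$ blocks are used. Hence
\begin{equation}\label{iter}
H_y(r_0)\le H_z(r)+\rho(y-z)-\delta(\nu)(r_0-r)+\Big(2+\frac{r_0-r}T\Big)\Big(E+\frac{x-z}{\mu_0}\Big).
\end{equation}
Used directly, this loses $E$ in every block. The key point is that typically the loss occurs only a bounded number of times:
\begin{equation}\label{key}
e'\le9E+O\quad\text{on the event }\mathcal G:=\{E\le A,\ O\le A\}.
\end{equation}

\paragraph{Proof of \eqref{key}.}
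Work on $\mathcal G$ and fix $s\in[t,(t+T')\wedge\zeta]$. Call a point $(y,r)$ with $r\in[t,s]$ \emph{far} if $x-y\ge d$ and
\begin{equation}\label{far}
H_x(s)\le H_y(r)+(\rho+n/\mu_0)(x-y)+10\omega .
\end{equation}
If there is a far point, we continue from it by \eqref{iter} with $\nu=\mu$ and $j=t$. We reach a $(\mu,t)$-terminal point $(z,r')$ with $x-z\ge d$ and
\[
H_x(s)\le H_z(r')+(\rho+2n/\mu_0)(x-z)-\delta(\mu)(s-r')+12\omega .
\]
By \eqref{scales}, $(\rho'-\rho-2n/\mu_0)\,d\ge a^\chi\omega/8\ge12\omega$. So the additional slope pays for all errors, and $H_x(s)\le W^\mu_{a',t}(x,s)$.

Suppose then that there is no far point. We make up to three moves, and stop as soon as a move ends at a $(\mu,t)$-terminal point.
\begin{enumerate}
\item Apply \eqref{iter} at $(x,s)$ with $\nu=\mu_0$ and $j=t$. The resulting point $(z_1,r_1)$ satisfies \eqref{far}, so $x-z_1<d\le\mu_0$. The error per block is therefore at most $2E$, and by \eqref{scales} the drift absorbs all but two of these errors:
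\[
H_x(s)\le H_{z_1}(r_1)+\rho(x-z_1)-\delta(\mu)(s-r_1)+4E .
\]
If we do not stop, then $z_1\ge1$ and $\eta_{z_1}(r_1)\ge\mu_0$.
\item Apply \eqref{slide} at $(z_1,r_1)$. We reach $(z_1,r_1')$ with an error of at most $O+1$. If we do not stop, then $\eta_{z_1}(r_1')\le K$, and so $H_{z_1}(r_1')\le H_{z_1-1}(r_1')+\rho$.
\item Repeat the first move from $(z_1-1,r_1')$. The resulting point $(z_2,r_2)$ again satisfies \eqref{far}. Hence $x-z_2<d$, and the error of this move is at most $4E$.
\end{enumerate}
If we have stopped, then $H_x(s)\le W^\mu_{a',t}(x,s)+8E+O+1$, as required.

Otherwise $1\le z_2<z_1$, $r_2\le r_1$ and $\eta_{z_2}(r_2)\ge\mu_0$. We show that this produces a far point. The reason is that the earlier pile at $z_2$ must have been emptied to make room for the pile at $z_1$, which requires a long stretch of sites behind it.

Let $h:=H_{z_2}(r_2)$. The three moves give
\begin{equation}\label{chain}
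H_x(s)\le h+\rho(x-z_2)+\omega\quad\text{and}\quad H_{z_1}(r_1)\le h+\rho d+\omega .
\end{equation}
Since $\eta_{z_1}(r_1)\ge\mu_0$ and $\rho d=\mu_0/8$, it follows from \eqref{mono} that
\begin{equation}\label{low}
H_y(r_1)\le h-3\mu_0/4\quad\text{for all }y<z_1 .
\end{equation}
Let $r_3$ be the first time after $r_2$ at which $\eta_{z_2}\le\omega$. By the upper bound in \eqref{D1},
\[
H_{z_2}\ge h-b_2\omega^{-\sigma}T'-O\ge h-2\omega\quad\text{on }[r_2,r_3\wedge r_1].
\]
Comparing with \eqref{low} shows that $r_3<r_1$. Then \eqref{mono} gives $H_{z_2-1}(r_3)\ge h-4\omega$. Now apply \eqref{iter} at $(z_2-1,r_3)$ with $\nu=\infty$ and $j=\lfloor r_2\rfloor$. We obtain a point $(y,r)$ with $y<z_2$, $r\le r_3$ and
\begin{equation}\label{last}
h\le H_y(r)+\rho(z_2-y)+(n/\mu_0)(x-y)+5\omega,
\end{equation}
and either $y=0$ or $r=\lfloor r_2\rfloor$. In both cases $H_y(r)\le h-\mu_0/2$. For $y=0$ this follows from \eqref{H2} and \eqref{low}. For $y\ge1$ it follows from \eqref{mono} and \eqref{H1}, since
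\[
H_y(\lfloor r_2\rfloor)\le H_{z_2-1}(\lfloor r_2\rfloor)+\bk\le H_{z_2-1}(r_2)+O+C\le h-\mu_0+O+C .
\]
So \eqref{last} implies $2\rho(x-y)\ge\mu_0/4$, that is, $x-y\ge d$. By \eqref{chain} and \eqref{last} the point $(y,r)$ also satisfies \eqref{far}. This contradiction proves \eqref{key}.

\paragraph{Conclusion of the induction step.}
By \eqref{key} and \eqref{EO}, together with the inequalities of Cauchy--Schwarz and Jensen,
\[
\tE\big[\exp(e'/a');\mathcal G\big]\le e^{18C_1}\sqrt{8(\mu_0+2)}\;e^{16B(a')^\chi}.
\]
Moreover, \eqref{EO} gives $\tP[\mathcal G^c]\le\exp(-a^{7\chi})$.

On $\mathcal G^c$ we use the derivation of \eqref{iter} with $\nu=\mu$ and $j=t$, keeping the errors of the blocks separate. Since $\rho+n/\mu_0\le\rho'$, it gives
\[
e'\le\sum_{0\le i\le T'/T}E_i\quad\text{with}\quad E_i:=1+\max_{y\le x}\big\{e^\mu_a(y,t+iT)-(x-y)/\mu_0\big\}.
\]
Each $E_i$ is $\Fcal_{t+(i+1)T}$-measurable, and satisfies the first bound in \eqref{EO} conditionally on $\Fcal_{t+iT}$. Hence $\tE\exp(2e'/a')\le\tE\exp(e'/a)\le\exp(2C_1a^{5\chi})$. The Cauchy--Schwarz inequality now gives $\tE[\exp(e'/a');\mathcal G^c]\le1$. The sum of the two contributions is at most $\exp(C_1(a')^\chi)$ for large $a$.\qed

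\subsection{Proof of Lemma \ref{comp} on the ring}

Take $\rho_*\ge\rho_\infty+1$ and $a:=(C_1+1)m^\sigma/b_1$. For large $m$ we have $a\in[a_0,m^{1/\alpha}]$. With $T=T(a)$, this choice gives $\delta(\infty)T/a\ge(C_1+1)a^\chi$.

Let $t\le\zeta$. Starting at $(x,t)$, apply the definition of $e^\infty_a$ in the blocks $[iT,(i+1)T]$, backwards in time, until a point $(z,r)$ with $z=0$ or $r=0$ is reached. Suppose that this uses $k+1$ blocks, with left endpoints $t_0>\dots>t_k$, which are entered at the sites $x=y_0\ge\dots\ge y_k\ge z$. Then $t-r\ge(k-1)^+T$. Every barrier satisfies $W(x)\ge H_z(r)+\rho_*(x-z)$, and therefore
\[
e_x(t)\le\sum_{i=0}^k\big(e^\infty_a(y_i,t_i)+1\big)-(k-1)^+\delta(\infty)T-(y_0-y_k).
\]
The $t_i$ are deterministic. We sum over $k$ and the sites $y_i$, and use Lemma \ref{scale} in each block. This gives
\[
\tE\big[\exp(e_x(t)/a);\,t\le\zeta\big]\le\sum_{k\ge0}(2a)^k\exp\big\{(k+1)(C_1a^\chi+1)-(k-1)^+(C_1+1)a^\chi\big\}\le e^{Ca^\chi}.
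\]
By \eqref{chi} we have $a^{1+\chi}\ll m^\gamma$. Markov's inequality thus proves the lemma with $c_1=1/(2C_1+2)$.\qed

\section{Stability and formation of the condensate}\label{sec:macro}

\subsection{Proof of Proposition \ref{stab} -- Stability}

Let $\ell\equiv0$, and let $\zeta$ be the first time at which $\eta_o<2N/3$. Put
\[
m:=N/3,\qquad g_*:=1+b(1-\vartheta/2)m^{-\sigma},\qquad v:=\tfrac14b\vartheta m^{-\sigma}.
\]
Before $\zeta$ we have $\eta_y\le m$ for all $y\ne o$. So \eqref{A2} implies \eqref{D1} with the first pair in \eqref{pairs}. It also implies $g_o\le1+b(1+\varepsilon)(1-\vartheta)m^{-\sigma}\le g_*-v$, which gives \eqref{D2}.

If $\zeta\le t$, then $S_o(\zeta)<2N/3$ by Lemma \ref{secured}, and so $V_o(\zeta)>V_o(0)+N/12$. By Proposition \ref{drain}, this has probability at most $(t+1)L\exp(-c_0b\vartheta N^{1-\sigma}/48)$. Since $L\le N$, this proves \eqref{stab1}.

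For $t\ge N^2$ we have $vt/\Gamma\ge N\ge V_o(0)$. Proposition \ref{drain} with $u=N^\gamma$ then gives
\[
\P\big[V_o(t)>N^\gamma,\ t\le\zeta\big]\le e^{-2cN^{\gamma-\sigma}}.
\]
If $V_o(t)\le N^\gamma$, then $\eta(t)\in\Ecal^o$ by Lemma \ref{secured}. This proves \eqref{stab2}.\qed

\subsection{Proof of Proposition \ref{form} -- Formation}

We construct a measure $\tP$ under which $S:=\max_oS_o$ reaches $3N/4$ with high probability. The construction proceeds in stages. In each stage one site $o$ is slowed down, namely a maximizer of $S_o$ at the beginning of the stage, and time is counted from that moment. We stop when a stage fails or ends with $S\ge3N/4$.

Since $(1-\ell)\log(1-\ell)+\ell\le\ell^2$, the relative entropy satisfies
\begin{equation}\label{ent}
\operatorname{Ent}(\tP\,|\,\P)\le\lambda\,\tE\int_0^\infty\ell(t)^2\,dt .
\end{equation}
We call the contribution of a stage to $\int\ell^2$ its \emph{cost}. If $g_o\ge1$, then by \eqref{geff} the effective speed can be lowered by a small amount $\Delta$ with $\ell\le\Delta r_+/r_-$. In the following, $C$ depends only on the basic parameters. Write $\tilde N:=N-\rho_*L\ge(1-\varepsilon)N$.

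For each stage we specify $m,g_*,v,u$, a maximal duration $t$, and a stopping time $\zeta\le t$ at which the stage ends. The stage \emph{succeeds} if
\begin{equation}\label{success}
S_o(s)\ge\min\big\{S_o(0)+vs/\Gamma,\ \tilde N\big\}-u\quad\text{for all }s\le\zeta .
\end{equation}
By Proposition \ref{drain}, it fails with conditional probability at most $(t+1)L\exp(-c_0b_1um^{-\sigma})$.

\paragraph{The seed.}
In the first stage take $m:=N^{(1-\sigma)/2}$, and block $o$ completely, $\ell=1$, up to time $\zeta=t:=4\Gamma m$. Put $g_*:=1-m^{-\sigma}$, $v:=1/2$ and $u:=m/2$. Then \eqref{D1} holds with the second pair in \eqref{pairs}. By \eqref{kappa} we have $\tilde g_o=-\frac d{ds}\kappa(w_o(s))$, which gives \eqref{D2}. Since $S_o(0)\ge-\bk$ by Lemma \ref{secured}, success implies $S(t)\ge m$. The cost is $4\Gamma m$.

\paragraph{Doubling.}
If a later stage starts with $m:=S(0)<\varepsilon'N$, put
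\[
g_*:=1-m^{-\sigma},\qquad v:=m^{-\sigma},\qquad t:=3\Gamma m^{1+\sigma},\qquad u:=m/4 .
\]
Let $\zeta$ be the minimum of $t$ and the first time at which $\eta_o<m/2$. Condition \eqref{D1} holds as for the seed. Before $\zeta$ we have $1\le g_o\le1+4bm^{-\sigma}$, so we can achieve $\tilde g_o=g_*-v$ with $\ell\le Cm^{-\sigma}$.

On success $\eta_o\ge S_o\ge3m/4$ up to and including time $\zeta$. Hence $\zeta=t$, and $S(t)\ge2m$ because $\tilde N\ge4m$. The cost is at most $Cm^{1-\sigma}$.

\paragraph{Macroscopic growth.}
If a later stage starts with $m:=S(0)\in[\varepsilon'N,3N/4)$, then no pile exceeds $(1+\varepsilon)m$, by Lemma \ref{secured} and \eqref{dense}. A much smaller change of speed is therefore sufficient. Put
\[
g_*:=1+b(1-4\varepsilon)m^{-\sigma},\qquad v:=\varepsilon bm^{-\sigma},\qquad t:=2\Gamma m^{1+\sigma}/b,\qquad u:=\varepsilon m/2 .
\]
Let $\zeta$ be the minimum of $t$ and the first time at which $\eta_o<(1-\varepsilon)m$ or $\max_y\eta_y>(1+2\varepsilon)m$. For $K<\eta_y=n\le(1+2\varepsilon)m$, \eqref{A2} gives
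\[
2bn^{-\sigma}\ge g_y-g_*\ge b\big(1-\varepsilon-(1-4\varepsilon)(1+2\varepsilon)\big)n^{-\sigma}\ge\varepsilon bn^{-\sigma}.
\]
So \eqref{D1} holds with the third pair in \eqref{pairs}. Before $\zeta$ we also have $1\le g_o\le1+b(1+3\varepsilon)m^{-\sigma}$, so we can achieve $\tilde g_o\le g_*-v$ with $\ell\le C\varepsilon m^{-\sigma}$. The cost is at most $C\varepsilon^2m^{1-\sigma}$.

Success implies $S(\zeta)\ge(1+\varepsilon)m$. Indeed, \eqref{success} excludes $\eta_o(\zeta)<(1-\varepsilon)m$. If some pile exceeds $(1+2\varepsilon)m$ at time $\zeta$, the claim follows from Lemma \ref{secured} and \eqref{dense}. If $\zeta=t$, it follows from \eqref{success}, since $vt/\Gamma=2\varepsilon m$ and $\tilde N\ge(1+2\varepsilon)m$.

\paragraph{Conclusion.}
For fixed $\varepsilon$ there are $O(\log N)$ stages, and their total duration is $O(N^{1+\sigma}\log N)\le N^2$. In each of them $m\ge N^{(1-\sigma)/2}$ and $u\ge\varepsilon m/2$. So for large $N$ all stages succeed with $\tP$-probability at least $1/2$, and then the event $F$ in the proposition occurs.

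The values of $m$ grow by a factor of at least $2$ in the doubling stages, and of at least $1+\varepsilon$ in the macroscopic ones. For large $N$ the total cost is therefore at most
\[
4\Gamma N^{(1-\sigma)/2}+C(\varepsilon'N)^{1-\sigma}+C\varepsilon^2N^{1-\sigma}/\varepsilon\le C\varepsilon N^{1-\sigma}.
\]
The entropy inequality $\tP[F]\log(1+1/\P[F])\le\log2+\operatorname{Ent}(\tP\,|\,\P)$ \cite[Appendix 1]{kl} and \eqref{ent} now give $\P[F]\ge\exp(-C_0\varepsilon N^{1-\sigma})$.\qed

\section{Estimates on the Green function}\label{sec:green}

We verify \eqref{A1} on $\Lambda=(\Z/n\Z)^d$, where $L=n^d$, for a finite-range step distribution whose support generates $\Z^d$. Denote its mean by $\bar p$ and its Fourier transform by $\hat p$. On $[-\pi,\pi]^d$, the function $1-\operatorname{Re}\hat p(k)$ is bounded above and below by positive multiples of $|k|^2$, and $|\operatorname{Im}\hat p(k)-\bar p\cdot k|\le C|k|^2$. The quantity $L\,G_o(y,y)$ is the commute time between $o$ and $y$, and Fourier inversion gives
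\[
G_o(y,y)=\frac2L\sum_{k\ne0}\big(1-\cos k\cdot(y-o)\big)\operatorname{Re}\frac1{1-\hat p(k)}\le\frac CL\sum_{k\ne0}\frac{|k|^2}{(|k|^2+|\bar p\cdot k|)^2},
\]
where $k$ runs over $\frac{2\pi}n\Z^d\cap(-\pi,\pi]^d$.

For $d\ge3$ the summand is at most $|k|^{-2}$, and the sum is $O(L)$. For $d=1$ and $\bar p\ne0$ the summand is bounded. For $d=2$ and $\bar p\ne0$, assume $|\bar p_1|\ge|\bar p_2|$ and put $j=k_1+\bar p_2k_2/\bar p_1$. The summand is then at most $C+Ck_2^2/(k_2^2+|j|)^2$. Its sum over $k_1$ is at most $Cn$ if $k_2=0$, and at most $C(n+k_2^{-2})$ otherwise. Summing over $k_2$ gives $O(n^2)$. In all three cases $G_o(y,y)$ is bounded uniformly in $n$.

\end{document}
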